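\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}

\title{Transversal gates for quantum CSS codes:\\ arbitrary alphabets and the highest logical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the diagonal transversal gates that fix a CSS code and the level of their logical action in the Clifford hierarchy. For binary codes, Camps-Moreno et al.\ described these gates by linear equations in componentwise products of basis vectors. We obtain such equations over every finite field and solve them for monomial codes. We then ask, for binary codes, at which level the equations stop producing new logical gates. If the same rotation is applied to every qubit, we prove that a logical gate of level $\ell$ needs $\ell2^{\ell+1}$ qubits at distance four and $\ell2^{\ell+1}+1$ qubits at distance five. Both bounds are attained for every $\ell\geq2$. For arbitrary transversal gates on stabilizer codes of length $n$ and any fixed distance $d\geq4$, we show that the highest logical level is $\log_2n-\Theta(\log\log n)$.
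\end{abstract}

\section{Introduction}

A fault-tolerant quantum computer must operate on encoded information without spreading errors. Transversal gates achieve this by acting on each physical qubit separately. They cannot form a universal gate set on a single code~\cite{EK}, but codes with transversal non-Clifford gates are the basis of magic state distillation~\cite{BH}. It is therefore useful to know which transversal gates a given code has, and how long a code must be to have a given one.

For binary CSS codes, the first question was answered by Camps-Moreno, L\'opez, Matthews, Rengaswamy, and San-Jos\'e~\cite{CLMRS}. Let $C_2\subseteq C_1\subseteq\F_2^n$ have bases $\beta_2\subseteq\beta_1$, and let $N=2^\lambda$. Their main theorem says that $\bigotimes_i\mathrm{diag}(1,\mathrm{e}^{2\pi\mathrm{i}b_i/N})$ fixes the associated code if and only if
\begin{equation}\label{eq:source}
2^s\,b\cdot(v\star w_1\star\cdots\star w_s)=0\bmod N
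\end{equation}
for all $0\leq s<\lambda$, $v\in\beta_2$, and distinct $w_1,\ldots,w_s\in\beta_1$. Algorithms for diagonal logical gates appear in~\cite{WQB,Bauer}, and a homological classification in~\cite{EH}. Over larger alphabets, conditions on componentwise products have been used for particular phase gates; see, e.g.,~\cite{Prakash}.

The theorem leaves open which solutions of~\eqref{eq:source} survive as logical gates when $N$ grows. Let $n(\ell,d)$ be the least length of a CSS code of distance at least $d$ with a diagonal transversal gate whose logical action has level at least $\ell$. The logical level is always finite when $d\geq2$~\cite{AJ,JKY}. For $d\geq3$, the code must have a check of weight at least $2^\ell$~\cite{CKPC}, and a nondegenerate code with a transversal rotation of level $\ell$ has length at least $2^{\ell+1}-1$~\cite{KBK}. For fixed $d$, all lower bounds known to us are of order $2^\ell$. The doubling construction~\cite{BM,BC,Haah,DOCE} gives longer codes: at distance five, it gives the codes $[[17,1,5]]$, $[[49,1,5]]$, $[[129,1,5]]$, $[[321,1,5]]$, and so on. The length $49$ was shown in~\cite{BH} to be optimal among triply even codes, using the classification in~\cite{BM}.

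In this paper, we strengthen the main theorem of~\cite{CLMRS} in two ways. First, we extend~\eqref{eq:source} to all diagonal transversal gates of CSS codes over any finite field (Theorem~\ref{thm:equations}). Second, we locate the level at which these equations stop producing logical gates on qubits. Let $n_u(\ell,d)$ be defined as $n(\ell,d)$, but with the same rotation on every qubit. For every $\ell\geq2$, we prove (Corollary~\ref{cor:exact}) that
$$n_u(\ell,4)=\ell2^{\ell+1}\qquad\text{and}\qquad n_u(\ell,5)=\ell2^{\ell+1}+1.$$
Thus, the doubled codes of distance five are optimal at every level. There is no hypothesis on the number of logical qubits, on degeneracy, on the angle, or on the form of the logical gate. For unrestricted angles and $d\geq4$, we prove (Theorem~\ref{thm:general} and Proposition~\ref{prop:doubling}) that
$$c\,\ell^{1/38}\,2^\ell\leq n(\ell,d)\leq(\ell+1)^{\lfloor d/2\rfloor-1}\,2^{\ell+1},$$
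where $c>0$ is an absolute constant. The lower bound holds for all transversal gates on all stabilizer codes. It shows that length $O(2^\ell)$, which suffices at distance three, is impossible at any larger distance. We do not determine the exponent of $\ell$ for unrestricted angles.

The rest of the paper has the following structure. Section~\ref{sec:fields} gives the equations over finite fields. Section~\ref{sec:level} collects the basic facts on the logical level and recalls the doubling construction. Section~\ref{sec:uniform} treats uniform gates, and Section~\ref{sec:angles} treats arbitrary angles. Section~\ref{sec:conclusion} states the questions that remain open.

\medskip

\paragraph*{Notation} We write $[n]=\{1,\ldots,n\}$, $\star$ for the componentwise product, $wt$ for the Hamming weight, $\one$ for the all-ones vector, and $e_i$ for the standard basis vectors. For $S\subseteq[n]$, $C|_S$ is the projection of a code $C$ onto the coordinates in $S$. Given linear codes $C_2\subseteq C_1\subseteq\F_q^n$, the CSS code $Q(C_1,C_2)$ is spanned by the states $\sum_{u\in C_2}|w+u\rangle$, $w\in C_1$. Its distance is $\min\{d_X,d_Z\}$, where $d_X$ and $d_Z$ are the minimum weights of $C_1\setminus C_2$ and $C_2^\perp\setminus C_1^\perp$, respectively, and $\min\emptyset=\infty$. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

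\section{Diagonal transversal operators over finite fields}\label{sec:fields}

Let $q=p^r$, with $p$ prime, and $Q=Q(C_1,C_2)$. Up to a global phase, a diagonal transversal gate has the form
$$U|x\rangle=\mathrm{e}^{2\pi\mathrm{i}F(x)}|x\rangle,\qquad F(x)=\sum_{i=1}^nf_i(x_i),$$
where $f_i:\F_q\to\R/\Z$ and $f_i(0)=0$. The states spanning $Q$ have disjoint supports. Hence, $U$ fixes $Q$ if and only if $F$ is constant on each coset of $C_2$ in $C_1$, and its logical action is then given by $F$ on $C_1/C_2$. We first restrict the phases, as is done for $q=2$ in~\cite{AJ}.

\begin{lemma}\label{lem:roots}
If $d_Z\geq2$ and $U$ fixes $Q$, then $|C_2|F(w)=0$ for all $w\in C_1$. Moreover, $U$ acts on $Q$ as a diagonal transversal gate whose phases are roots of unity of $p$-power order.
\end{lemma}

\begin{proof}
We have $|C_2|F(w)=\sum_i\sum_{u\in C_2}f_i(w_i+u_i)$. If $C_2$ does not vanish at $i$, then $u_i$ is equidistributed in $\F_q$. Otherwise, $e_i\in C_2^\perp$, so $e_i\in C_1^\perp$ and $w_i=0$. In both cases, the inner sum does not depend on $w$. Thus, $|C_2|F(w)=|C_2|F(0)=0$. The group $\Z[1/p]/\Z$ is divisible, so there is a homomorphism from $\R/\Z$ onto it that fixes each of its elements. Composing every $f_i$ with this homomorphism does not change $F$ on $C_1$.
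\end{proof}

We therefore take $N=p^\lambda$ and regard each $f_i$ as a map to $\Z_N\cong\frac1N\Z/\Z$. Let $\mathcal{O}$ be the ring of integers of the unramified extension of $\mathbb{Q}_p$ of degree $r$, and let $R=\mathcal{O}/N\mathcal{O}\supseteq\Z_N$. Let $\tau:\F_q\to\mathcal{O}$ be the Teichm\"uller lift, applied to vectors componentwise. The functions $\tau^0=1,\tau,\ldots,\tau^{q-1}$ are a basis of the $\mathcal{O}$-valued functions on $\F_q$, because their Vandermonde matrix is invertible modulo $p$. The same holds over $R$, and for their products in several variables. Thus, there are unique $b_1,\ldots,b_{q-1}\in R^n$ with
$$f_i=\sum_{j=1}^{q-1}b_{j,i}\,\tau^j,\qquad i\in[n].$$
For $a\geq1$, let $\langle a\rangle\in[q-1]$ be congruent to $a$ modulo $q-1$. The tuples $(b_j)$ that arise in this way are those for which the Frobenius automorphism of $R$ maps each $b_j$ to $b_{\langle pj\rangle}$.

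Let $\sigma(a)$ be the sum of the base-$p$ digits of $a$. For nonzero $\ba\in\{0,\ldots,q-1\}^m$, we define
$$\langle\ba\rangle=\langle a_1+\cdots+a_m\rangle,\qquad\nu(\ba)=\frac{\sigma(a_1)+\cdots+\sigma(a_m)-\sigma(\langle\ba\rangle)}{p-1}.$$
The next expansion follows the Gauss sum method of Ax~\cite{Ax}. Its case $j=q-1$ underlies Ward's divisibility criterion~\cite{Ward}.

\begin{lemma}\label{lem:expansion}
There are $\gamma(\ba)\in\mathcal{O}$, of $p$-adic valuation exactly $\nu(\ba)$, such that for all $j\in[q-1]$ and $y_1,\ldots,y_m\in\F_q$,
$$\tau(y_1+\cdots+y_m)^j=\sum_{\langle\ba\rangle=j}\gamma(\ba)\prod_{t=1}^m\tau(y_t)^{a_t}.$$
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$, with values in $\mathcal{O}[\zeta_p]$, and write $\psi=\sum_{a=0}^{q-1}c_a\tau^a$. Then $c_0=1$, $c_{q-1}=-q/(q-1)$, and $(q-1)c_a=\sum_{y\neq0}\psi(y)\tau(y)^{-a}$ for $0<a<q-1$. Stickelberger's theorem (see~\cite{Ax}) states that this Gauss sum has valuation $\sigma(a)/(p-1)$. Hence, every $c_a$ has valuation $\sigma(a)/(p-1)$. Expand both sides of $\psi(z\sum_ty_t)=\prod_t\psi(zy_t)$ as functions of $z\in\F_q$, and compare the coefficients of $\tau(z)^j$. This gives the identity with $\gamma(\ba)=c_{a_1}\cdots c_{a_m}/c_j$. These numbers lie in $\mathcal{O}$, since they are the coordinates of an $\mathcal{O}$-valued function in our basis.
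\end{proof}

\begin{theorem}\label{thm:equations}
Let $w_1,\ldots,w_m$ be a basis of $C_1$ such that $w_1,\ldots,w_k$ is a basis of $C_2$, and set $w^{\ba}=\tau(w_1)^{a_1}\star\cdots\star\tau(w_m)^{a_m}\in R^n$. Then $U$ fixes $Q$ if and only if
\begin{equation}\label{eq:main}
p^{\nu(\ba)}\,b_{\langle\ba\rangle}\cdot w^{\ba}=0
\end{equation}
for every $\ba$ with $(a_1,\ldots,a_k)\neq0$. In that case, in the encoding $w_{k+1},\ldots,w_m$, the logical action is a tensor product if and only if~\eqref{eq:main} holds for every $\ba$ with at least two nonzero entries. It is the identity if and only if~\eqref{eq:main} holds for every $\ba\neq0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:expansion} in each coordinate $i$, with $y_t=x_tw_{t,i}$. Since $\tau$ is multiplicative,
$$F\Big(\sum_{t=1}^mx_tw_t\Big)=\sum_{\ba\neq0}\gamma(\ba)\big(b_{\langle\ba\rangle}\cdot w^{\ba}\big)\prod_{t=1}^m\tau(x_t)^{a_t}.$$
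The products on the right belong to a basis of the functions $\F_q^m\to R$. Thus, the left side is independent of $x_1,\ldots,x_k$ exactly when the coefficients with $(a_1,\ldots,a_k)\neq0$ vanish. The remaining terms give the logical action. They form a sum of functions of one variable exactly when the mixed coefficients vanish, and they sum to zero exactly when all coefficients vanish. Finally, $\gamma(\ba)$ is a unit times $p^{\nu(\ba)}$.
\end{proof}

\begin{example}
For $q=2$, we have $R=\Z_N$, $\langle\ba\rangle=1$, and $\nu(\ba)=wt(\ba)-1$. We recover~\eqref{eq:source}, in which the products that repeat $v$ are redundant.

For $q=3$, we have $\tau(\F_3)=\{0,\pm1\}$. Take $N=9$, $b_1=\one$, and $b_2=0$. Only $\sum_ta_t\in\{1,3\}$ gives nontrivial equations. Hence, $\mathrm{diag}(1,\mathrm{e}^{2\pi\mathrm{i}/9},\mathrm{e}^{-2\pi\mathrm{i}/9})^{\otimes n}$ fixes $Q$ if and only if $C_2\subseteq(C_1\star C_1)^\perp$ and $\sum_i\tau(w_{t,i})=0\bmod9$ for all $t\leq k$.
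\end{example}

\begin{remark}
The tensor product of $t$ copies of $Q$ is the CSS code obtained by extending scalars to $\F_{q^t}$. Thus, Theorem~\ref{thm:equations} also describes every diagonal gate that acts jointly on corresponding qudits of $t$ copies. The multi-block results of~\cite{CLMRS} concern controlled-phase gates.
\end{remark}

As in the binary case, the equations decouple for monomial codes. Call a monomial reduced if its exponents are at most $q-1$, and let $ev$ be the evaluation at all points of an affine space over $\F_q$. The vectors $\tau(ev(u))$, with $u$ reduced, form a basis of $R^n$. Let $\{\delta_u\}$ be the dual basis.

\begin{corollary}
Suppose that $w_t=ev(u_t)$ for reduced monomials $u_1,\ldots,u_m$. Let $h_j(u)$ be the minimum of $\lambda$ and of the numbers $\nu(\ba)$ such that $\langle\ba\rangle=j$, $(a_1,\ldots,a_k)\neq0$, and $ev(\prod_tu_t^{a_t})=ev(u)$. Then $U$ fixes $Q$ if and only if $b_j\in\bigoplus_up^{\lambda-h_j(u)}R\,\delta_u$ for all $j\in[q-1]$.
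\end{corollary}

\begin{proof}
Each $w^{\ba}$ equals $\tau(ev(u))$ for a unique reduced $u$. Hence,~\eqref{eq:main} says that $p^{h_j(u)}$ annihilates the coefficient of $\delta_u$ in $b_j$.
\end{proof}

\section{The level of the logical action}\label{sec:level}

From now on, $q=2$. For $b\in(\R/\Z)^n$, let $U(b)$ be the gate with $F(x)=\sum_ib_ix_i$, where $x_i\in\{0,1\}$. Writing $\Delta_wF(y)=F(y+w)-F(y)$, induction on $s$ gives
\begin{equation}\label{eq:derivative}
\Delta_{w_1}\cdots\Delta_{w_s}F(y)=(-2)^{s-1}\sum_{i=1}^nb_i(1-2y_i)\,w_{1,i}\cdots w_{s,i}.
\end{equation}
Suppose that $U(b)$ fixes $Q$. Conjugation by $U(b)$ multiplies the Pauli operator $X(w)$ by the diagonal gate with phase function $\Delta_wF$. Therefore, the logical action lies in the $\ell$-th level of the Clifford hierarchy if and only if all $(\ell+1)$-fold differences of $F$ on $C_1$ vanish (cf.~\cite{CGK}).

\begin{definition}
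Let $U(b)$ fix $Q$. We say that it has \emph{logical level at least $\ell$} if $\Delta_{w_1}\cdots\Delta_{w_\ell}F$ is not identically zero on $C_1$ for some $w_1,\ldots,w_\ell\in C_1$. In that case, we call $w_1$ \emph{$\ell$-active}. We call $U(b)$ \emph{uniform} if $b_1=\cdots=b_n$.
\end{definition}

These differences depend only on the cosets $w_j+C_2$. For $y=0$ and basis vectors $w_j$, they are, up to sign, the left sides of~\eqref{eq:main}. An upper bound $\ell$ on the logical level thus says that, for every $N$, the equations~\eqref{eq:source} force $2^sb\cdot(w_0\star\cdots\star w_s)=0\bmod N$ for all $s\geq\ell$ and all $w_j\in C_1$, even with no factor from $C_2$.

\begin{lemma}\label{lem:restrict}
Let $U(b)$ fix $Q(C_1,C_2)$, and assume $d_Z\geq d$.
\begin{enumerate}
\item Let $S$ be the support of some $x\in C_1$, or its complement. Then $U(2b|_S)$ fixes $Q(C_1|_S,C_2|_S)$, which has $d_Z\geq d$. If $S$ is the support of an $\ell$-active $x$, with $\ell\geq2$, then this gate has logical level at least $\ell-1$.
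\item Suppose that $C_2$ does not vanish at $i$. Shortening both codes at $i$ gives a CSS code of length $n-1$ with $d_Z\geq d-1$, and does not decrease $d_X$. The remaining factors of $U(b)$ fix it and have the same logical action.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The phase function of $U(2b|_S)$ at $y|_S$ is $F(y)-\Delta_yF(x)$ if $S$ is the support of $x$, and $F(y)+\Delta_yF(x)$ if $S$ is the complement. Both depend only on $y+C_2$. A word of $(C_2|_S)^\perp\setminus(C_1|_S)^\perp$, extended by zeros, lies in $C_2^\perp\setminus C_1^\perp$. The first phase function equals $F(x)-\Delta_xF(y)$, which gives the claim on the level.

2) Every coset of $C_2$ in $C_1$ contains a word vanishing at $i$, so the quotient $C_1/C_2$ and the function $F$ on it are unchanged. The claim on $d_X$ is clear. The dual of a shortened code is the punctured dual. Hence, every word counted by the new $d_Z$ extends, by one coordinate, to a word of $C_2^\perp\setminus C_1^\perp$.
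\end{proof}

Coordinates at which $C_1$ vanishes can be deleted without affecting the distances or the logical action. When proving lower bounds on $n$, we assume that there are none.

\begin{lemma}\label{lem:moments}
Assume $d_Z\geq d\geq3$. Let $x$ be uniformly distributed in a coset $w+C_2\subseteq C_1$, and let $Y=n-2\,wt(x)$. For $j<d$, the moment $\E Y^j$ is nonnegative and does not depend on $w$. Moreover, $\E Y=0$ and $\E Y^2>0$.
\end{lemma}

\begin{proof}
We have $Y=\sum_i(-1)^{x_i}$, so $\E Y^j$ is the sum of $(-1)^{w\cdot z}$ over the tuples $(i_1,\ldots,i_j)$ such that $z=e_{i_1}+\cdots+e_{i_j}\in C_2^\perp$. Each such $z$ has weight less than $d$, so it lies in $C_1^\perp$ and contributes $1$. There is no such tuple for $j=1$, and there are at least $n$ for $j=2$.
\end{proof}

The next bound removes the nondegeneracy hypothesis from the one in~\cite{KBK}.

\begin{proposition}\label{prop:basic}
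If $d_Z\geq d\geq3$ and some $U(b)$ has logical level at least $\ell\geq1$, then $n\geq2^{\ell-1}(d+1)-1$.
\end{proposition}

\begin{proof}
For $\ell=1$, we have $C_1\neq C_2$, so $n\geq d$. For $\ell\geq2$, Lemma~\ref{lem:moments} gives an $\ell$-active word $x$ with $n-2\,wt(x)\geq1$. Thus, $n+1\geq2(wt(x)+1)$, and we conclude by Lemma~\ref{lem:restrict} and induction.
\end{proof}

Our upper bounds come from the known doubling construction~\cite{BM,BC,Haah,DOCE}, whose proof we include for completeness. Define $m(0,t)=m(\ell,0)=1$ and $m(\ell,t)=2m(\ell-1,t)+m(\ell,t-1)$. By induction, $m(\ell,t)=(-1)^t\bmod2^{\ell+1}$ and
$$m(\ell,1)=2^{\ell+1}-1,\qquad m(\ell,2)=\ell2^{\ell+1}+1,\qquad m(\ell,t)\leq(\ell+1)^{t-1}2^{\ell+1}\quad(t\geq1).$$

\begin{proposition}\label{prop:doubling}
For $\ell\geq2$ and $t\geq1$, we have $n(\ell,2t+1)\leq n_u(\ell,2t+1)\leq m(\ell,t)$.
\end{proposition}

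\begin{proof}
We construct codes $A_{\ell,t}$ of length $m(\ell,t)$ such that all weights in $A_{\ell,t}$ are divisible by $2^\ell$ and all odd weights in $A_{\ell,t}^\perp$ are at least $2t+1$. Take $A_{\ell,0}=\{0\}$, $A_{0,t}=\F_2$ for $t\geq1$, and, for $\ell,t\geq1$,
$$A_{\ell,t}=\{(u,u,v):u\in A_{\ell-1,t},\ v\in A_{\ell,t-1}\}+\langle(0,\one,\one)\rangle.$$
The weights are $2\,wt(u)+wt(v)$ and $m(\ell-1,t)+m(\ell,t-1)-wt(v)$, which are divisible by $2^\ell$. Let $(x,y,z)\in A_{\ell,t}^\perp$ have odd weight. Then $x+y\in A_{\ell-1,t}^\perp$, $z\in A_{\ell,t-1}^\perp$, $wt(y)+wt(z)$ is even, and $wt(x)$ is odd. If $wt(y)$ is even, then $x+y$ has odd weight, which is at least $2t+1$. Otherwise, $x$ and $y$ are nonzero and $wt(z)\geq2t-1$.

Now take $C_2=A_{\ell,t}$ and $C_1=C_2+\langle\one\rangle$. For $\ell\geq2$, the code $C_2$ is even and self-orthogonal. Hence, both $C_1\setminus C_2$ and $C_2^\perp\setminus C_1^\perp$ consist of words of odd weight in $C_2^\perp$. The gate with all $b_i=2^{-\ell}$ fixes the code. Since the length is odd,~\eqref{eq:derivative} gives $\Delta_{\one}^\ell F=1/2$.
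\end{proof}

In particular, $n(\ell,3)=n_u(\ell,3)=2^{\ell+1}-1$ for $\ell\geq2$.

\section{Uniform transversal gates}\label{sec:uniform}

For a uniform gate, the weights in each coset of $C_2$ lie in an arithmetic progression. We combine this with Lemma~\ref{lem:moments}. Recursions that use power moments are standard for divisible codes, and the threshold $\ell2^{\ell+1}$ also appears in the study of the lengths of projective divisible codes~\cite{HKK}. Here, the codes need not be projective, and we compare the moments of different cosets.

\begin{theorem}\label{thm:uniform}
Let $Q(C_1,C_2)$ have $d_Z\geq4$. If it is fixed by a uniform gate of logical level at least $\ell\geq1$, then $n\geq\ell2^{\ell+1}$.
\end{theorem}

\begin{proof}
We use induction on $\ell$. For $\ell=1$, we have $n\geq d_Z\geq4$. Let $\ell\geq2$ and suppose that $n<\ell2^{\ell+1}$. We write active for $\ell$-active.

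Let $\theta\in\R/\Z$ be the common entry of $b$. Since $C_2\neq\{0\}$ and $F$ vanishes on $C_2$, $\theta$ has finite order $N$. The weights in each coset of $C_2$ in $C_1$ are congruent modulo $N$. By Lemma~\ref{lem:roots} and~\eqref{eq:derivative}, some multiple of $2^{\ell-1}\theta$ is nonzero and has order a power of $2$. Hence, $2^\ell\mid N$.

Let $w$ be active, and let $\alpha=\alpha(w)$ be the minimum weight of $w+C_2$. Lemma~\ref{lem:restrict} and induction give $\alpha\geq(\ell-1)2^\ell$. On this coset, the variable $Y$ of Lemma~\ref{lem:moments} is not constant, its maximum is $y=n-2\alpha>0$, and its other values are at most $y-2N$. If $y<N$, these other values are less than $-y$, and then $\E Y^3=\E[Y(Y^2-y^2)]<0$. This contradicts Lemma~\ref{lem:moments}. Therefore, $N\leq n-2\alpha<2^{\ell+1}$. It follows that $N=2^\ell$ and that every active $w$ satisfies
\begin{equation}\label{eq:alpha}
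n-2\alpha(w)\geq N,\qquad(\ell-1)N\leq\alpha(w)<(\ell-\tfrac12)N.
\end{equation}

Since $N=2^\ell$, Equation~\eqref{eq:derivative} becomes $\Delta_{v_1}\cdots\Delta_{v_\ell}F=\frac12wt(v_1\star\cdots\star v_\ell)$ in $\R/\Z$. In particular, this weight is even when $v_1\in C_2$ and $v_2,\ldots,v_\ell\in C_1$. Next, let $x\in C_1$, and suppose that
\begin{equation}\label{eq:odd}
wt(v_2\star\cdots\star v_\ell)+wt(x\star v_2\star\cdots\star v_\ell)\ \text{ is odd for some }v_2,\ldots,v_\ell\in C_1.
\end{equation}
By~\eqref{eq:derivative}, the uniform gate that Lemma~\ref{lem:restrict} gives on the complement of the support of $x$ has logical level at least $\ell-1$. By induction, $n-wt(x)\geq(\ell-1)N$. As $n<2\ell N$, we see that~\eqref{eq:odd} implies $wt(x)<(\ell+1)N$. We distinguish two cases.

\emph{Case 1: some product of $\ell-1$ words of $C_1$ has odd weight.} Then~\eqref{eq:odd} holds for every $x\in C_2$, so the weights of $C_2$ lie in $\{0,N,\ldots,\ell N\}$. Fix an active $w$, and consider the cubic polynomial
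$$g(t)=(t-\alpha(w))\,(t-(\ell-1)N)\,(t-\ell N).$$
By~\eqref{eq:alpha}, $g$ is nonnegative at all weights of $w+C_2$ and nonpositive at all weights of $C_2$. Moreover, $g(0)<0$. However, $g(wt(x))$ has the same average on both cosets by Lemma~\ref{lem:moments}, a contradiction.

\emph{Case 2: every product of $\ell-1$ words of $C_1$ has even weight.} Then~\eqref{eq:odd} holds for every active $x$. By~\eqref{eq:alpha}, the only weights in an active coset are $\alpha$ and $\alpha+N$. Thus, $Y\in\{y,y-2N\}$, and $\E Y=0$ gives $\E Y^2=y(2N-y)$. The left side does not depend on the coset, and the right side is injective for $y\geq N$. Hence, $\alpha$ is the same for all active words.

Choose $w_1,\ldots,w_\ell\in C_1$ whose product has odd weight. The form $wt(v_1\star\cdots\star v_\ell)\bmod2$ is multilinear and symmetric, and in this case it vanishes when two arguments coincide. Therefore, $w_J=\sum_{j\in J}w_j$ is active for every nonempty $J\subseteq[\ell]$, and $F(w_J)=\alpha\theta$. We obtain
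$$\frac12=\Delta_{w_1}\cdots\Delta_{w_\ell}F(0)=\sum_{\emptyset\neq J\subseteq[\ell]}(-1)^{\ell-|J|}\alpha\theta=\pm\alpha\theta\quad\text{in }\R/\Z.$$
This means that $\alpha=N/2\bmod N$, which contradicts~\eqref{eq:alpha}.
\end{proof}

\begin{corollary}\label{cor:exact}
For every $\ell\geq2$, we have $n_u(\ell,4)=\ell2^{\ell+1}$ and $n_u(\ell,5)=\ell2^{\ell+1}+1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:uniform}, Lemma~\ref{lem:restrict}(2), and Proposition~\ref{prop:doubling} give, in this order,
$$\ell2^{\ell+1}\leq n_u(\ell,4)\leq n_u(\ell,5)-1\leq\ell2^{\ell+1}.\qedhere$$
\end{proof}

\begin{example}
A code $Q(C_1,C_2)$ of distance four on which $T^{\otimes n}$ induces any non-Clifford gate has $n\geq48$. At distance five, the shortest codes with a uniform gate of logical level $3$, $4$, and $5$ have lengths $49$, $129$, and $321$, respectively.
\end{example}

\section{Transversal gates with arbitrary angles}\label{sec:angles}

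When the angles differ, the weights are no longer constrained modulo $N$. We use only the following consequence of~\eqref{eq:derivative}: if $\Delta_{w_1}\cdots\Delta_{w_\ell}F\neq0$, then
\begin{equation}\label{eq:meet}
(w_1+u_1)\star\cdots\star(w_\ell+u_\ell)\neq0\qquad\text{for all }u_1,\ldots,u_\ell\in C_2.
\end{equation}
We first restate this as a blocking property.

\begin{definition}
An \emph{$\ell$-system} is a triple $(V,L,P)$, where $V$ is a finite-dimensional $\F_2$-vector space, $L$ is a subspace with $\dim L\leq\ell$, and $P\subseteq V$ satisfies:
\begin{enumerate}
\item[(a)] the points of $P$ lie in distinct nonzero cosets of $L$;
\item[(b)] $(P+P)\cap P=\emptyset$;
\item[(c)] every linear map $V\to\F_2^\ell$ that is injective on $L$ vanishes at some point of $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
If $d_Z\geq4$ and some $U(b)$ has logical level at least $\ell\geq1$, then there is an $\ell$-system with $|P|\leq n$.
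\end{lemma}

\begin{proof}
Take $w_1,\ldots,w_\ell$ as in~\eqref{eq:meet}, and replace $C_1$ by $C_2+\langle w_1,\ldots,w_\ell\rangle$. This does not decrease $d_Z$. Let $V$ be the space of linear forms on $C_1$, let $L$ consist of those vanishing on $C_2$, and let $p_i\in V$ be the $i$-th coordinate. Since $d_Z\geq4$, a sum of at most three $p_i$ lies in $L$ only if it is zero.

The map $\psi:L\to\F_2^\ell$, $v\mapsto(v(w_j))_j$, is injective. Its linear extensions to $V$ are the maps $v\mapsto(v(w_j+u_j))_j$, with $u_j\in C_2$. By~\eqref{eq:meet}, every extension takes the value $\one$ at some $p_i$. Some extension has image $\psi(L)$, so $\psi(z)=\one$ for some nonzero $z\in L$.

Let $P=\{p_i+z:p_i\neq0\}$. Then (a) and (b) follow from the observation on sums of at most three $p_i$. If $\phi:V\to\F_2^\ell$ is injective on $L$, then $g\phi$ extends $\psi$ for some $g\in\mathrm{GL}_\ell(\F_2)$. Hence, $g\phi(p_i)=\one=g\phi(z)$ for some $i$, which gives (c).
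\end{proof}

A uniformly random linear map to $\F_2^j$ is injective on a given space of dimension at most $j$ with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$. We use this fact twice.

\begin{lemma}\label{lem:easy}
Let $(V,L,P)$ be an $\ell$-system. Then $|P|>2^\ell/4$. If $W$ is the kernel of a linear map $\phi:V\to\F_2^a$ and $\dim(L\cap W)\leq\ell-a$, then $(W,L\cap W,P\cap W)$ is an $(\ell-a)$-system.
\end{lemma}

\begin{proof}
A random map to $\F_2^\ell$ vanishes somewhere on $P$ with probability at most $|P|2^{-\ell}$. By (c), this probability exceeds $1/4$. For the second claim, only (c) needs proof. Let $\phi':W\to\F_2^{\ell-a}$ be injective on $L\cap W$, and extend it to $V$. Then $(\phi,\phi')$ is injective on $L$, so it vanishes at a point of $P$, which lies in $W$.
\end{proof}

Our aim is to pass repeatedly to subspaces that contain less than their share of $P$. We need three results from additive combinatorics. In each of them, $G$ is a finite-dimensional $\F_2$-vector space.

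\begin{enumerate}
\item[(A)] Let $\kappa\geq2$. If a nonempty $\Gamma\subseteq G$ has at least $|\Gamma|^3/\kappa$ ordered quadruples with sum zero, then there is a subspace $H$ with $|H|\leq|\Gamma|$ such that some coset of $H$ contains at least $\kappa^{-O(1)}|\Gamma|$ elements of $\Gamma$. This combines the Balog--Szemer\'edi--Gowers theorem~\cite[Section~2.5]{TV} with the polynomial Freiman--Ruzsa theorem~\cite{GGMT}.
\item[(B)] If $\Gamma\subseteq G$ has density $\delta>0$, then the linear forms $v$ on $G$ with $|\E_{\xi\in\Gamma}(-1)^{v(\xi)}|\geq\epsilon$ span a space of dimension $O(\epsilon^{-2}\log(2/\delta))$. This is Chang's lemma~\cite{Chang}.
\item[(C)] If $A\subseteq G$ has density $\alpha>0$ and $0<\gamma<1$, then there is a subspace $G'$ of codimension $O(\log^5(2/\alpha)\log^2(2/\gamma))$ such that $|G'\setminus(A+A)|\leq\gamma|G'|$. This is~\cite[Lemma~2.4]{HP}, which is based on the work of Kelley and Meka~\cite{KM}.
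\end{enumerate}

The idea of using $A+A$ to find a subspace on which a sum-free set is sparse comes from~\cite{GN,HP}. It applies to dense sets, while $P$ can be arbitrarily sparse in $V$. The next lemma bridges this gap, by showing that the blocking property forces part of $P$ into a small subspace. In the next two lemmas, $M\geq2$ and $\epsilon=1/(16M^2)$.

\begin{lemma}\label{lem:structure}
Let $(V,L,P)$ be an $\ell$-system with $|P|\leq M2^\ell$ and $\ell\geq5M$. Then there is a subspace $D\subseteq V$ with $\dim D\leq\ell+O(M^5)$ and $|P\cap D|\geq\epsilon|P|/2$.
\end{lemma}

\begin{proof}
Put $h=2^{\ell-1}$, so that $|P|/h\leq2M$. Let $W$ be the kernel of a uniformly random linear map $\phi:V\to\F_2^{\ell-1}$. With probability greater than $1/4$, we have $\dim(L\cap W)\leq1$. In that event, $P\cap W$ is linearly dependent modulo $L$. Indeed, otherwise some linear form $\xi$ equals $1$ on $P\cap W$ and on $(L\cap W)\setminus\{0\}$, and $(\phi,\xi)$ contradicts (c).

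Thus, with probability greater than $1/4$, $W$ contains a set $T\subseteq P$ that is minimally dependent modulo $L$. The sum of $T$ lies in $L$, and $s=|T|\geq3$ by (a). If this sum is nonzero, then $T$ is independent in $V$, so it lies in $W$ with probability $h^{-s}$. By (a), $T$ is determined by any $s-1$ of its points. Hence, the probability that $W$ contains a set of this kind is at most
$$\sum_{s\geq3}\frac{|P|^{s-1}}{(s-1)!}\,h^{-s}\leq\frac{\mathrm{e}^{2M}}{h}\leq\frac18.$$
If the sum is zero, then $T$ has rank $s-1$, so it lies in $W$ with probability $h^{1-s}$.

For a uniformly random $\xi\in V^*$, let $Y(\xi)=\sum_{p\in P}(-1)^{\xi(p)}$. There are at most $\E Y^s/s!$ subsets of $P$ of size $s$ with sum zero. With $Z=|Y|/h\leq2M$, we conclude that
$$h\,\E\sum_{s\geq3}\frac{Z^s}{s!}\geq\frac18.$$
If $Z\leq1/(8M)$, the sum is at most $Z^2/(32M)$. Since $h\,\E Z^2=|P|/h\leq2M$, these values contribute at most $1/16$. The sum never exceeds $\mathrm{e}^{2M}$, so $Z>1/(8M)$ with probability at least $\mathrm{e}^{-2M}/(16h)$. Therefore, there is a set $\Gamma\subseteq V^*$, with $|\Gamma|\geq2^{-\ell-O(M)}|V|$, on which $Y$ has constant sign and $|Y|\geq\epsilon|P|$.

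For nonempty $\Gamma'\subseteq\Gamma$ and $v\in V$, let $\mu_{\Gamma'}(v)=\E_{\xi\in\Gamma'}(-1)^{\xi(v)}$. Averaging $Y$ over $\Gamma'$ gives
\begin{equation}\label{eq:mu}
\sum_{p\in P}|\mu_{\Gamma'}(p)|\geq\epsilon|P|.
\end{equation}
By orthogonality of characters,~\eqref{eq:mu}, convexity, and $|P|>2^\ell/4$, the number of quadruples in $\Gamma$ with sum zero is
$$\frac{|\Gamma|^4}{|V|}\sum_{v\in V}\mu_\Gamma(v)^4\geq\frac{|\Gamma|^4}{|V|}\,\epsilon^4|P|\geq2^{-O(M)}|\Gamma|^3.$$
By (A), there are a subspace $H\subseteq V^*$ and a set $\Gamma'\subseteq\Gamma$, contained in one coset of $H$, with $|\Gamma'|\geq2^{-O(M)}|\Gamma|\geq2^{-O(M)}|H|$. Since $|H|\geq|\Gamma'|$, the annihilator $H^\perp\subseteq V$ has dimension at most $\ell+O(M)$.

Let $D$ be spanned by $H^\perp$ and the vectors $v$ with $|\mu_{\Gamma'}(v)|\geq\epsilon/2$. By~\eqref{eq:mu}, $D$ contains at least $\epsilon|P|/2$ points of $P$. Translating $\Gamma'$ into $H$ does not change $|\mu_{\Gamma'}|$, and the space of linear forms on $H$ is $V/H^\perp$. Hence, (B) gives $\dim(D/H^\perp)=O(\epsilon^{-2}M)=O(M^5)$.
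\end{proof}

\begin{lemma}\label{lem:decrement}
There is an absolute constant $C$ with the following property. If $(V,L,P)$ is an $\ell$-system with $|P|\leq M2^\ell$ and $\ell\geq CM^{35}$, then, for some $1\leq a\leq CM^{35}$, there is an $(\ell-a)$-system with at most $(1-\epsilon/8)2^{-a}|P|$ points.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:structure}, and let $A=P\cap D$. As $|P|>2^\ell/4$, the density $\alpha$ of $A$ in $D$ is at least $2^{-O(M^5)}$. By (a), $|D\cap L|\leq1/\alpha$, so $\dim(D\cap L)=O(M^5)$.

Apply (C) to $A\subseteq D$ with $\gamma=\alpha/2$. We obtain a subspace $D'\subseteq D$ of codimension $a=O(M^{35})$. Since $A$ is disjoint from $A+A$, we have $|A\cap D'|\leq\alpha|D'|/2=2^{-a}|A|/2$. In particular, $a\geq1$. Fix a linear map $D\to\F_2^a$ with kernel $D'$, extend it uniformly at random to $\phi:V\to\F_2^a$, and let $W=\ker\phi$. Each point outside $D$ lies in $W$ with probability $2^{-a}$, so
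$$\E|P\cap W|\leq2^{-a}\big(|P|-|A|/2\big)\leq(1-\epsilon/4)2^{-a}|P|.$$

We claim that $\dim(L\cap W)\leq\ell-a$ with probability at least $1-\epsilon/8$. This is clear if $\dim L\leq\ell-a$. Otherwise, let $L'$ be a complement of $D\cap L$ in $L$, so that $\dim L'\geq\ell-a-O(M^5)$. As $L'\cap D=\{0\}$, the restriction $\phi|_{L'}$ is uniformly random. It fails to be surjective with probability at most $2^{a-\dim L'}$, which is at most $\epsilon/8$ if $C$ is large enough. When it is surjective, $\dim(L\cap W)=\dim L-a\leq\ell-a$. This proves the claim.

Conditioned on this event, the expectation of $|P\cap W|$ is at most
$$\frac{1-\epsilon/4}{1-\epsilon/8}\,2^{-a}|P|\leq(1-\epsilon/8)2^{-a}|P|.$$
The conclusion follows from Lemma~\ref{lem:easy}.
\end{proof}

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that every $\ell$-system has $|P|\geq c\,\ell^{1/38}2^\ell$. Consequently, if a CSS code with $d_Z\geq4$ has a diagonal transversal gate of logical level at least $\ell$, then $n\geq c\,\ell^{1/38}2^\ell$.
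\end{theorem}

\begin{proof}
Fix $M=\max\{2,|P|/2^\ell\}$, and apply Lemma~\ref{lem:decrement} repeatedly, with this $M$, until the parameter $\ell$ of the current system is less than $CM^{35}$. Each step multiplies the ratio $|P|/2^\ell$ by at most $1-\epsilon/8$. By Lemma~\ref{lem:easy}, this ratio stays above $1/4$. Hence, there are at most $8\epsilon^{-1}\ln(4M)=O(M^3)$ steps. Each step lowers $\ell$ by at most $CM^{35}$, so the initial value satisfies $\ell=O(M^{38})$. Since $|P|/2^\ell\geq M/8$ for the initial system, the first claim follows. The second one follows from Lemma~\ref{lem:system}.
\end{proof}

\begin{remark}
For $L=\{0\}$, the theorem says that a sum-free set meeting every subspace of codimension at most $\ell$ has at least $c\,\ell^{1/38}2^\ell$ points. For sets of nonzero vectors that need not be sum-free, the minimum is $2^{\ell+1}-1$~\cite{BB}.
\end{remark}

Finally, we drop the assumptions that the code is CSS and that the gate is diagonal. We use two known reductions. First, suppose that a stabilizer code of distance at least two is not a tensor product of shorter ones, and that it is fixed by a transversal gate that is not a Clifford operator. Then, after a local Clifford change of basis, every transversal logical action is realized by a gate of the form $X(x)U(b)$~\cite[Corollary~10]{KE}. Second, every stabilizer code is mapped to a CSS code, up to signs, by a diagonal Clifford operator~\cite[Appendix~C]{WQB}.

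\begin{corollary}
Let $\ell_{\max}(n,d)$ be the highest level of the logical action of a product of single-qubit unitaries on a stabilizer code of length at most $n$ and distance at least $d$. For every fixed $d\geq4$, as $n\to\infty$,
$$\Big(\frac1{38}-o(1)\Big)\log_2\log_2n\leq\log_2n-\ell_{\max}(n,d)\leq\big(\lfloor d/2\rfloor-1+o(1)\big)\log_2\log_2n.$$
\end{corollary}

\begin{proof}
The second inequality follows from Proposition~\ref{prop:doubling} with $t=\lfloor d/2\rfloor$. For the first, consider a transversal gate whose logical action is not in level $\ell-1$, with $\ell\geq3$. If the code is a tensor product, the gate fixes each factor, and its action on some factor is not in level $\ell-1$. We may thus assume that the code is not a tensor product, and, by the first reduction, that the gate is $X(x)U(b)$.

Conjugating by a diagonal Clifford operator and by a Pauli operator, we obtain a code $Q(C_1,C_2)$. These conjugations preserve the logical level and, up to a phase, the form of the gate. They also preserve, up to sign, the Pauli operators of $Z$-type, so $d_Z\geq d$. The gate permutes the computational basis states indexed by $C_1$, up to phases, so $x\in C_1$. Hence, $X(x)$ is a logical Pauli operator, and $U(b)$ fixes the code and has logical level at least $\ell$. Theorem~\ref{thm:general} gives $n\geq c\,\ell^{1/38}2^\ell$, which implies the first inequality.
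\end{proof}

\section{Conclusion}\label{sec:conclusion}

We extended the equations for the diagonal transversal gates of a CSS code to every finite field, and we solved them for monomial codes. For qubits, we found the exact length at which a uniform gate can reach each logical level at distances four and five. For arbitrary transversal gates, we showed that the highest level is $\log_2n-\Theta(\log\log n)$ at every fixed distance $d\geq4$.

The main statement that we have not proved is that $n(\ell,4)=\ell2^{\ell+1}$, i.e., that unequal angles never save qubits. Even the order $\ell2^\ell$ remains open. This includes the gates with angles $\pm\theta$, which correspond to uniform gates on CSS codes with nontrivial signs~\cite{CLMRS}, and to which only Theorem~\ref{thm:general} applies. We also do not know whether the exponent of $\ell$ must grow with the distance, as it does in the doubling construction.

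\begin{thebibliography}{99}

\bibitem{EK} B.~Eastin and E.~Knill, ``Restrictions on transversal encoded quantum gate sets,'' \emph{Phys. Rev. Lett.}, vol.~102, 110502, 2009.

\bibitem{BH} S.~Bravyi and J.~Haah, ``Magic-state distillation with low overhead,'' \emph{Phys. Rev. A}, vol.~86, 052329, 2012.

\bibitem{CLMRS} E.~Camps-Moreno, H.~H. L\'opez, G.~L. Matthews, N.~Rengaswamy, and R.~San-Jos\'e, ``Transversal gates for quantum CSS codes,'' arXiv:2601.21514, 2026.

\bibitem{WQB} M.~A. Webster, A.~O. Quintavalle, and S.~D. Bartlett, ``Transversal diagonal logical operators for stabiliser codes,'' \emph{New J. Phys.}, vol.~25, 103018, 2023.

\bibitem{Bauer} A.~Bauer, ``Finding diagonal logical gates in CSS codes and circuits,'' arXiv:2607.26477, 2026.

\bibitem{EH} K.~Ehara and J.~Haruna, ``Homological classification of logical diagonal gates in the Clifford hierarchy,'' arXiv:2611.39364, 2026.

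\bibitem{Prakash} S.~Prakash, ``A Singleton bound for codes with transversal non-Clifford gates, and a Tsfasman-Vl\u{a}du\c{t}-Zink construction for large alphabets,'' arXiv:2612.00424, 2026.

\bibitem{AJ} J.~T. Anderson and T.~Jochym-O'Connor, ``Classification of transversal gates in qubit stabilizer codes,'' \emph{Quantum Inf. Comput.}, vol.~16, pp.~771--802, 2016.

\bibitem{JKY} T.~Jochym-O'Connor, A.~Kubica, and T.~J. Yoder, ``Disjointness of stabilizer codes and limitations on fault-tolerant logical gates,'' \emph{Phys. Rev. X}, vol.~8, 021047, 2018.

\bibitem{CKPC} C.~Cedillo Vayson de Pradenne, I.~Kannan, H.~Putterman, and J.~Cotler, ``Restrictions on non-Clifford fault tolerance and ruling out beyond-SQL quantum metrology,'' arXiv:2607.27342, 2026.

\bibitem{KBK} S.~Koutsioumpas, D.~Banfield, and A.~Kay, ``The smallest code with transversal T,'' arXiv:2210.14066, 2022.

\bibitem{BM} K.~Betsumiya and A.~Munemasa, ``On triply even binary codes,'' \emph{J. Lond. Math. Soc.}, vol.~86, pp.~1--16, 2012.

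\bibitem{BC} S.~Bravyi and A.~Cross, ``Doubled color codes,'' arXiv:1509.03239, 2015.

\bibitem{Haah} J.~Haah, ``Towers of generalized divisible quantum codes,'' \emph{Phys. Rev. A}, vol.~97, 042327, 2018.

\bibitem{DOCE} R.~Dastbasteh, R.~M. Otxoa, P.~M. Crespo, and J.~Etxezarreta Martinez, ``Quantum codes with arbitrary Z-rotation logical gates and applications to fault-tolerant code switching,'' arXiv:2608.11160, 2026.

\bibitem{Ax} J.~Ax, ``Zeroes of polynomials over finite fields,'' \emph{Amer. J. Math.}, vol.~86, pp.~255--261, 1964.

\bibitem{Ward} H.~N. Ward, ``Weight polarization and divisibility,'' \emph{Discrete Math.}, vol.~83, pp.~315--326, 1990.

\bibitem{CGK} S.~X. Cui, D.~Gottesman, and A.~Krishna, ``Diagonal gates in the Clifford hierarchy,'' \emph{Phys. Rev. A}, vol.~95, 012329, 2017.

\bibitem{HKK} T.~Honold, M.~Kiermaier, and S.~Kurz, ``Partial spreads and vector space partitions,'' in \emph{Network Coding and Subspace Designs}. Springer, 2018, pp.~131--170.

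\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, pp.~515--549, 2025.

\bibitem{Chang} M.-C. Chang, ``A polynomial bound in Freiman's theorem,'' \emph{Duke Math. J.}, vol.~113, pp.~399--419, 2002.

\bibitem{HP} Z.~Hunter and C.~Pohoata, ``On off-diagonal Ramsey numbers for vector spaces over $\F_2$,'' arXiv:2309.02424, 2023.

\bibitem{KM} Z.~Kelley and R.~Meka, ``Strong bounds for 3-progressions,'' in \emph{Proc. 64th IEEE FOCS}, 2023, pp.~933--973.

\bibitem{GN} J.~Geelen and P.~Nelson, ``The critical number of dense triangle-free binary matroids,'' \emph{J. Combin. Theory Ser. B}, vol.~116, pp.~238--249, 2016.

\bibitem{BB} R.~C. Bose and R.~C. Burton, ``A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,'' \emph{J. Combin. Theory}, vol.~1, pp.~96--104, 1966.

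\bibitem{KE} E.~J. Kuehnke and J.~Eisert, ``Optimality of CSS codes with transversal non-Clifford gates under full logical action,'' arXiv:2612.16818, 2026.

\end{thebibliography}

\end{document}
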